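# Products of random matrices: the exact effect of dimension on growth in norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin gave sufficient conditions for convergence in the Furstenberg–Kesten theorem to be uniform in the dimension. He asked for a characterization in the rotationally invariant case and for an extension to i.i.d. entries. We give necessary and sufficient conditions in both settings, assuming mild anti-concentration in the second, and we find the finite-depth correction to the logarithm of the norm. For a product of $n$ matrices of size $N$ with centered i.i.d. entries of variance $1/N$ and finite fourth moment, we also prove that the squared norm is asymptotic to $(n+1)^{n+1}/n^n$ throughout the range $n=o(N)$.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent real $N\times N$ matrices and $\Pi_n=X_n\cdots X_1$. We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\operatorname{sr}(A)=\|A\|_F^2/\|A\|^2$.

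For i.i.d. factors with $E\log^+\|X_1\|<\infty$, the quantity $n^{-1}\log\|\Pi_n\|$ converges almost surely to $\lambda_N=\lim n^{-1}E\log\|\Pi_n\|$ [FK]. Given one such law for each $N$, the convergence is *uniform in the dimension* if
$$\lim_{n\to\infty}\sup_N P\big(|n^{-1}\log\|\Pi_n\|-\lambda_N|>\delta\big)=0\quad\text{for every }\delta>0.\tag{U}$$

Call $X$ *rotationally invariant* if $UXU^T$ has the law of $X$ for every orthogonal $U$. For a nonzero matrix $X$, put $a=\|X\|_F^2/N$, let $s_1,\dots,s_N$ be the eigenvalues of $X^TX/a$, and put
$$b=\max_j s_j,\qquad v=\frac1N\sum_j(s_j-1)^2 .$$
Then $1\le b\le N$ and $0\le v\le b$. We write $a_i,b_i,v_i$ for these quantities for $X_i$.

### Previous results

* Kargin [K1] proved (U) for Gaussian matrices, and for rotationally invariant matrices with $b$ and $\operatorname{Var}\log a$ bounded uniformly in $N$. He also gave a necessary condition, which does not match.
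* Nguyen [N] extended Kargin's concentration estimate to subgaussian i.i.d. entries. Both proofs use nets, and they control deviations of $\log\|\Pi_n\|$ only of order $\sqrt n$ or more.
* Hanin and Paouris [HP] showed for Gaussian factors that $\log(\|\Pi_n\|/|\Pi_nu|)=O_P(\log N)$ for a fixed unit vector $u$. Hanin and Jiang [HJ] extended this to entries with a bounded density and a fourth moment. The same dimension-dependent error appears in the recent paper [HH].
* Put $\Lambda_n=(n+1)^{n+1}/n^n$, so that $en\le\Lambda_n\le4n$. The limit $\|\Pi_n\|^2\to\Lambda_n$ is known for fixed $n$; see [YBK, S] for $n=1$ and [SN] for Gaussian products. For growing $n$, the precise results I know concern complex invariant ensembles [LWW, A]. Linear growth of the squared norm for free operators is due to Kargin [K2].

### New results

The first theorem needs no moment or boundedness assumption, and the factors need not be identically distributed.

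**Theorem 1.** *Let $X_1,\dots,X_n$ be independent, rotationally invariant and almost surely nonzero. Put $B_n=\max_{i\le n}b_i+\sum_{i\le n}v_i$. There are absolute constants $C,c>0$ such that, for every unit vector $u$ and all $t>0$,*
$$P\left(\left|\log\frac{\|\Pi_n\|^2}{|\Pi_nu|^2}-\log\min(N,B_n)\right|>t\right)\le Ce^{-ct}.$$

It leads to the characterization that Kargin asked for.

**Theorem 2.** *For each $N$ let the factors be i.i.d. and rotationally invariant, with $E|\log a_1|<\infty$. Put $\eta_i=\log a_i-E\log a_i$. Then $\lambda_N=E\log|X_1u|$, and*
$$2\big(\log\|\Pi_n\|-n\lambda_N\big)=\sum_{i\le n}\eta_i+\log\min(N,B_n)+R_n,\qquad ER_n^2\le C\Big(1+\frac{n\,Ev_1}{N}\Big),\tag{1}$$
*with $C$ absolute. Moreover, (U) holds if and only if*
$$\lim_{t\to\infty}\sup_N\Big[tP(\log b_1>t)+tP(|\eta_1|>t)+\big|E\,\eta_1\mathbf 1_{|\eta_1|>t}\big|\Big]=0.\tag{2}$$

For example, uniform integrability of $\log b_1$ and $\eta_1$ suffices.

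In the next two theorems, the entries of all the matrices $\sqrt N X_i$ are independent copies of a fixed real variable $\xi$ with mean $0$ and variance $1$. The relevant tail condition is
$$\sup_{t>0}\,t^4P(|\xi|>t)<\infty.\tag{W}$$

**Theorem 3.** *Assume (W). Along any sequence of pairs $(n,N)$ with $n/N\to0$, the ratio $\|\Pi_n\|^2/\Lambda_n$ is bounded in probability. If, in addition, either $n\to\infty$ or $\lim_{t\to\infty}t^4P(|\xi|>t)=0$, then*
$$\|\Pi_n\|^2/\Lambda_n\longrightarrow1\quad\text{in probability.}$$

This covers every law with a fourth moment, including discrete laws. For $n=1$ the condition $t^4P(|\xi|>t)\to0$ is necessary [S]. The range $n=o(N)$ is the natural one: for complex Gaussian factors the ratio has a nondegenerate limit when $n/N\to\gamma\in(0,\infty)$ [LWW].

Statement (U) requires some anti-concentration, since an atom of $\xi$ at zero gives $\lambda_N=-\infty$. We use the following condition, which holds for every bounded density:
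$$\sup_{x\in\mathbb R}E(\log^-|\xi-x|)^2<\infty.\tag{L}$$

**Theorem 4.** *Assume (L). Then every $\lambda_N$ is finite, and the following are equivalent:*

1. *(U) holds.*
2. *(W) holds.*
3. *The following family, indexed by all $n,N\ge1$, is tight:*
$$\frac{\log\|\Pi_n\|-n\lambda_N-\frac12\log\min(n,N)}{1+\sqrt{n/N}}.$$

We do not identify a limit law in the regime $n\asymp N$.

Section 2 uses the classical independence of successive dilations under rotational invariance [CN]. Section 3 starts from the standard moment–cumulant expansion. Its main step, Lemma 6, is a short Gaussian trace inequality that has the exact constant $\Lambda_n$ and allows unequal widths. We absorb non-Gaussian cumulants by narrowing a few of the widths.

Constants $C,c$ are absolute in Sections 2 and 3. In Sections 4 and 5 they may depend on the law of $\xi$.

## 2. Rotationally invariant factors

Throughout, $\theta$ denotes a uniform random unit vector.

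**Lemma 5.** *Let $A\ne0$ be a fixed matrix with parameters $b,v$, and let $Y=N|A\theta|^2/\|A\|_F^2$. Then:*

* *(a) $EY=1$ and $EY^{-1/4}\le C$.*
* *(b) $EY^p\le\exp(2p^2v/N)$ for $0\le p\le N/(4b)$.*
* *(c) $EY^{-1/8}\le1+Cv/N$ and $E\log^2Y\le Cv/N$.*

*Proof.* We may write $Y=\sum s_j\theta_j^2$ and $\theta=g/|g|$ with $g$ standard Gaussian. Thus $Y$ is a convex combination of the variables $N\theta_j^2$. Independence of $|g|$ and $\theta$, with Jensen's inequality, gives $E(N\theta_1^2)^{-1/4}\le E|g_1|^{-1/2}$. Convexity gives (a).

Next, $Y-1=E[Z\mid\theta]$, where $Z=N^{-1}\sum(s_j-1)g_j^2$. The numbers $x_j=2p(s_j-1)/N$ satisfy $|x_j|\le\frac12$ and $\sum x_j=0$. Hence
$$EY^p\le Ee^{p(Y-1)}\le Ee^{pZ}=\prod_j(1-x_j)^{-1/2}\le e^{\sum x_j^2/2},$$
which is (b).

Finally, $E(Y-1)^4\le EZ^4\le C(v/N)^2$. Both $\log^2y$ and $y^{-1/8}-1+(y-1)/8$ are at most $C(y-1)^2(1+y^{-1/8})$. Cauchy–Schwarz and (a) give (c). ∎

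### Proof of Theorem 1

Replace $X_i$ by $U_iX_iU_i^T$, with independent Haar matrices $U_i$. Condition on the $X_i$ and take their singular value decompositions. Up to an irrelevant orthogonal factor on the left, we obtain
$$\Pi_n=D_nO_n\cdots D_1O_1,$$
where the $D_i$ are deterministic and the $O_i$ are independent Haar matrices. By scaling we assume $a_i=1$. All subproducts are almost surely nonzero, by Lemma 5(a). Right invariance gives
$$\frac{\|\Pi_n\|^2}{|\Pi_nu|^2}=\frac{N}{\operatorname{sr}(\Pi_n)\,Y},\qquad EY=1,\quad EY^{-1/4}\le C.\tag{3}$$

A *block* is a subproduct $H=D_jO_j\cdots D_iO_i$. Let $V_H$ be the sum of its $v$'s, let $b_H$ be the maximum of its $b$'s, and put $B_H=b_H+V_H$. The variable $|H\theta|^2$ is a product of independent variables of the type in Lemma 5.

**Step 1: the upper bound.** Suppose $B_H\le N/16$, and put $p=\lfloor N/(4B_H)\rfloor\ge4$. Lemma 5(b) gives $E|H\theta|^{2p}\le e^{p/2}$. On the other hand,
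$$E_\theta|H\theta|^{2p}\ge\|H\|^{2p}E\theta_1^{2p}=\|H\|^{2p}\prod_{l<p}\frac{2l+1}{N+2l}\ge\|H\|^{2p}\Big(\frac p{2eN}\Big)^p .$$
Also $E_\theta|H\theta|^{2p}\ge(\|H\|_F^2/N)^p$. Therefore
$$E\|H\|^8\le CB_H^4,\qquad E\|H\|_F^8\le CN^4.\tag{4}$$
Lemma 5(c) also gives $E|Hu|^{-1/4}\le C$. Markov's inequality now proves the upper tail bound in Theorem 1 when $B_n\le N/16$. When $B_n>N/16$, that bound follows from (3) and $\operatorname{sr}\ge1$.

**Step 2: each block controls the whole product.** We claim that for every block $H$ and every $x\ge1$,
$$P\big(\operatorname{sr}(\Pi_n)>x\operatorname{sr}(H)\big)\le Cx^{-1/12}.\tag{5}$$
Write $H=H'O'$ and $\Pi_n=A_1OH'O'A_2$, where $O,O'$ are independent Haar matrices, independent of $A_1,H',A_2$. If the block ends at $n$, first multiply on the left by an extra Haar matrix. Condition on $A_1,H',A_2$. Then
$$\|\Pi_n\|_F^2=Z\,\|A_1\|_F^2\|H\|_F^2\|A_2\|_F^2/N^2,\qquad EZ=1.$$
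Let $w$ be a top right singular vector of $H'$, and put $\theta'=O'^Tw$. Applying $\Pi_n$ to the unit vector parallel to $A_2^T\theta'$ gives
$$\|\Pi_n\|\ge\|H\|\,|A_2^T\theta'|\,|A_1\theta''|,$$
where $\theta'$ and $\theta''$ are uniform. Thus $\operatorname{sr}(\Pi_n)/\operatorname{sr}(H)\le Z/(Y'Y'')$, with $Y',Y''$ as in Lemma 5(a). This proves (5).

**Step 3: blocks of small total variance.** We claim that
$$b_H\le V_H\le N/32\quad\Longrightarrow\quad P\big(\operatorname{sr}(H)\le CN/V_H\big)\ge c.\tag{6}$$
Put $x=\|H\|_F^4$ and $y=\operatorname{tr}(H^TH)^2$. Let $(\theta,\theta')$ be a uniform orthonormal pair. Both $E|H\theta|^4$ and $E|H\theta\wedge H\theta'|^2$ factor over the block. This gives
$$\frac{E(x+2y)}{N(N+2)}=\prod_l\Big(1+\frac{2v_l}{N+2}\Big),\qquad \frac{E(x-y)}{N(N-1)}=\prod_l\Big(1-\frac{v_l}{N-1}\Big)\le1 .$$
Subtracting, we get $3Ey\ge2NV_H$. Since $y\le\|H\|^2\|H\|_F^2$, (4) gives $Ey^2\le CN^2V_H^2$. By the Paley–Zygmund inequality, $y\ge NV_H/3$ with probability at least some $c_0>0$. Also $P(\|H\|_F^2>2N/c_0)\le c_0/2$. As $\operatorname{sr}(H)\le x/y$, (6) follows.

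**Step 4: the lower bound.** Let $t\ge1$, $J=\lceil t\rceil$ and $h=\min(N,B_n)/(64J)$.

If some $b_i\ge h$, that single factor has stable rank $N/b_i\le N/h$.

Otherwise every $v_i<h$, and $\sum v_i\ge2Jh$. We can then choose greedily $J$ disjoint blocks with $h\le V_H\le2h$. They are independent and satisfy the hypothesis of (6). With probability at least $1-(1-c)^J$, one of them has stable rank at most $CN/h$.

In either case, (5) and a union bound give
$$P\big(\operatorname{sr}(\Pi_n)>Ce^{t/2}N/h\big)\le(1-c)^J+CJe^{-t/24}.$$
Together with (3) and Markov's inequality for $Y$, this proves the lower tail bound. ∎

### Proof of Theorem 2

Write $|\Pi_iu|^2/|\Pi_{i-1}u|^2=a_iY_i$. By invariance the pairs $(a_i,Y_i)$ are i.i.d., and Lemma 5(c) gives $\operatorname{Var}\log Y_i\le CEv_1/N$. Theorem 1 now yields (1) with $E\log|X_1u|$ in place of $\lambda_N$. Letting $n\to\infty$ shows that these two numbers are equal.

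Put $S_n=\sum_{i\le n}\eta_i$ and $M_n=\max_{i\le n}\log b_i$. We have $ER_n^2\le Cn$ and
$$M_n\le\log\min(N,B_n)\le M_n+\log(n+1).$$
So (U) is equivalent to $(S_n+M_n)/n\to0$. Here and for the rest of this proof, convergence is in probability and uniform in $N$.

The two terms cannot cancel. Let $S_n',M_n'$ be the same quantities for the factors $n+1,\dots,2n$. Then
$$(S_n+M_n)+(S_n'+M_n')-(S_{2n}+M_{2n})=\min(M_n,M_n'),$$
and $P(\min(M_n,M_n')>\delta n)=P(M_n>\delta n)^2$. Hence (U) holds exactly when both $M_n/n\to0$ and $S_n/n\to0$.

The first convergence is equivalent to $\sup_N tP(\log b_1>t)\to0$.

For the second, apply the classical weak law for triangular arrays with i.i.d. rows [GK] along an arbitrary sequence $N=N(n)$. It says that $S_n/n\to0$ if and only if
$$nP(|\eta_1|>\delta n)\to0\ \text{ for all }\delta>0,\qquad E\eta_1\mathbf 1_{|\eta_1|\le n}\to0,\qquad n^{-1}E\eta_1^2\mathbf 1_{|\eta_1|\le n}\to0 .$$
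The first two conditions hold along all sequences exactly when the last two terms in (2) tend to zero uniformly. The third condition then follows from the bound
$$n^{-1}E\eta_1^2\mathbf 1_{|\eta_1|\le n}\le \frac2n\int_0^n\sup_N tP(|\eta_1|>t)\,dt.\qquad∎$$

## 3. Trace moments, uniformly in the depth

Fix $j\in\{1,2\}$ and positive integers $k_1,\dots,k_j$ with sum $k\ge2$. Put
$$T(G)=\prod_{i=1}^j\operatorname{tr}(G^*G)^{k_i},\qquad m=\frac Nn,\qquad \mathrm{FC}_{n,k}=\frac1{nk+1}\binom{(n+1)k}{k}.$$

### The expansion

For partitions $\sigma,\pi$ of $\{1,\dots,2k\}$, let $|\sigma|$ be the number of blocks and $\sigma\vee\pi$ the finest common coarsening. Define
$$d(\sigma,\pi)=\tfrac12(|\sigma|+|\pi|)-|\sigma\vee\pi| .$$
Distinct partitions are at distance at least $\frac12$, and distances between pairings are integers. The triangle inequality follows from semimodularity of the partition lattice:
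$$|\sigma\vee\rho|+|\rho\vee\pi|\le|\rho|+|\sigma\vee\rho\vee\pi|\le|\rho|+|\sigma\vee\pi|.\tag{7}$$

Let $G=G_n\cdots G_1$, where $G_\ell$ has size $N_\ell\times N_{\ell-1}$ and all entries are independent copies of a centered complex variable $\zeta$. Then $T(G)$ is a sum of products of $2k$ entries of $G$ or $\bar G$. Their column indices are identified by a pairing $\alpha$, and their row indices by a pairing $\beta$, with $|\alpha\vee\beta|=j$.

Apply the moment–cumulant formula in each layer and sum over the indices. This gives
$$ET(G)=\sum_{\sigma_1,\dots,\sigma_n}\ \prod_{\ell=1}^n\kappa_{\sigma_\ell}\prod_{\ell=0}^nN_\ell^{|\sigma_\ell\vee\sigma_{\ell+1}|},\qquad\sigma_0=\alpha,\quad\sigma_{n+1}=\beta.\tag{8}$$
The $\sigma_\ell$ range over partitions without singletons. The factor $\kappa_\sigma$ is the product, over the blocks of $\sigma$, of the corresponding joint cumulants of $\zeta$ and $\bar\zeta$.

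We call $(\sigma_\ell)$ a *path*, and a *pairing path* if every $\sigma_\ell$ is a pairing. Write $d_\ell=d(\sigma_\ell,\sigma_{\ell+1})$.

**Lemma 6.** *For all positive integers $N_0,\dots,N_n$ and every integer $q\ge0$,*
$$\sum_{\text{pairing paths}}\ \prod_{\ell=0}^nN_\ell^{-d_\ell}\le(2q+2k)^j\prod_{i=q}^{q+k-1}\left[\frac1{2i+2}\prod_{\ell=0}^n\Big(1+\frac{2i}{N_\ell}\Big)\right].$$

*Proof.* Take $\zeta$ real standard Gaussian. By (8), the left side equals $ET(G)/\prod_\ell N_\ell^k$.

Let $g$ be an independent standard Gaussian vector, and put $h_p=E_g|Gg|^{2p}/(2^pp!)$. Then $\sum_ph_px^p=\det(I-xG^TG)^{-1/2}$. Logarithmic differentiation gives Newton's identity
$$2p\,h_p=\sum_{i=1}^ph_{p-i}\operatorname{tr}(G^TG)^i .$$
All terms are nonnegative. Using the identity $j$ times, we get $h_qT(G)\le(2q+2k)^jh_{q+k}$.

Both $h_q$ and $T(G)$ are polynomials with nonnegative coefficients in the Gaussian entries. Wick's formula therefore gives $E[h_qT(G)]\ge Eh_q\,ET(G)$. Hence
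$$ET(G)\le(2q+2k)^j\,Eh_{q+k}/Eh_q .$$
Finally, $|Gg|^2$ is a product of independent $\chi^2$ variables with $N_0,\dots,N_n$ degrees of freedom. So $Eh_p=(2^pp!)^{-1}\prod_\ell\prod_{i<p}(N_\ell+2i)$, and the lemma follows. ∎

Write $\Pi(\zeta)$ for a product of $n$ independent $N\times N$ matrices with i.i.d. entries distributed as $\zeta/\sqrt N$.

**Proposition 7.** *Let $\zeta$ be complex and centered. Suppose that*
$$E|\zeta|^2\le1,\qquad E|\zeta|^{2k}\le(\tau N)^{k-1},\qquad\tau\le(2k)^{-44},\qquad m\ge2k^2 .$$
*Then*
$$ET(\Pi(\zeta))\le22\,m^j\Lambda_n^k.\tag{9}$$
*If $\zeta$ is real, then also*
$$\Big|ET(\Pi(\zeta))-(E\zeta^2)^{nk}N^j\prod_{i=1}^j\mathrm{FC}_{n,k_i}\Big|\le11\,m^j\Lambda_n^k\Big(\frac{2k^2}m+(2k)^{44}\tau\Big).\tag{10}$$

*Proof.* Put $\Delta(\sigma)=k-|\sigma|$ and $w(\sigma)=\kappa_\sigma N^{-\Delta(\sigma)}$. Thus $\Delta(\sigma)=0$ exactly for pairings. The *excess* of a path is $g=\sum_\ell d_\ell-(k-j)$. It is nonnegative because $d(\alpha,\beta)=k-j$. Formula (8) becomes
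$$N^{-j}ET(\Pi(\zeta))=\sum_{\text{paths}}N^{-g}\prod_{\ell=1}^nw(\sigma_\ell).\tag{11}$$

**Weights.** For $2\le r\le2k$, Hölder's inequality gives $E|\zeta|^r\le(\tau N)^{(r-2)/2}$. Cumulants of order two have modulus at most $1$. A cumulant of order $r\ge3$ has modulus at most $r^rE|\zeta|^r$, and $r^r\le(2k)^{3(r-2)}$. Since $\sum_{B\in\sigma}(|B|-2)=2\Delta(\sigma)$,
$$|w(\sigma)|\le\big((2k)^6\tau\big)^{\Delta(\sigma)}.\tag{12}$$

**Comparison widths.** Put
$$N'=2nk^2\le N,\qquad M=\min(N',k^3),\qquad A=11\,n^{-j}\Lambda_n^k .$$
Given $I\subset\{0,\dots,n\}$, set $N_\ell=M$ for $\ell\in I$ and $N_\ell=N'$ otherwise. Apply Lemma 6 with $q=k^2$. Each square bracket is at most
$$\frac n{N'}\Big(1+\frac1n+\frac1{nk}\Big)^{n+1}\Big(1+\frac4k\Big)^{|I|}\le\frac{\Lambda_n}{N'}\,e^{(1+4|I|)/k}.$$
Also $2q+2k\le2N'/n$ and $4e<11$. Therefore
$$(N')^{k-j}\sum_{\text{pairing paths}}\ \prod_\ell N_\ell^{-d_\ell}\le Ae^{4|I|}.\tag{13}$$

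**Pairing paths.** With $I=\emptyset$, (13) says that $\sum(N')^{-g}\le A$. So pairing paths contribute at most $A$ to (11) in absolute value. Those with $g>0$ have $g\ge1$, and contribute at most $AN'/N=2k^2A/m$.

The number of pairing paths with $g=0$ is $\prod_i\mathrm{FC}_{n,k_i}$. For $j=1$, (11) identifies this number with the limit of $N^{-1}E\operatorname{tr}(\Pi_n^T\Pi_n)^k$ for Gaussian factors, with $n$ fixed and $N\to\infty$. That limit is the Fuss–Catalan number [AGT]. For $j=2$, zero excess forces equality in (7) for the triple $\alpha,\sigma_\ell,\beta$. Each $\sigma_\ell$ then refines $\alpha\vee\beta$, so the count factors over the two traces. For real $\zeta$, each of these paths has weight $(E\zeta^2)^{nk}$.

It remains to show that all other paths contribute at most $A(2k)^{44}\tau$ in absolute value.

**Rounding to pairings.** If $\Delta(\sigma)=\Delta\ge1$, the blocks of size at least three cover at most $6\Delta$ points, and an even number of them. Pair these points in increasing order and keep the other blocks. This gives a pairing $\sigma'$ with $d(\sigma,\sigma')\le3\Delta$.

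Given $\sigma'$ and $\Delta$, there are at most $(4k+1)^{6\Delta}\le(2k)^{12\Delta}$ possibilities for $\sigma$. Indeed, it suffices to list its large blocks, mark the last point of each, and pad the list with blanks.

Fix the nonempty set $J\subset\{1,\dots,n\}$ of positions where the path is not a pairing. Suppose $J$ consists of $\nu$ maximal intervals. Put $I=\{\ell:\ell\in J\text{ or }\ell+1\in J\}$, so that $|I|\le2|J|$.

Entering an interval and leaving it each cost distance at least $\frac12$. Hence $\sum_{\ell\in I}d_\ell\ge\nu$. Let $d'_\ell$ be the distances along the rounded path. They equal $d_\ell$ off $I$, and
$$\sum_{\ell\in I}d_\ell'\le\sum_{\ell\in I}d_\ell+6\sum_{\ell\in J}\Delta(\sigma_\ell).$$
Since $M/N'\le\min(1,k/n)$ and $M\le k^3$, it follows that
$$N^{-g}\le(N')^{-g}\le\Big(\frac kn\Big)^\nu\Big(\prod_{\ell\in J}k^{18\Delta(\sigma_\ell)}\Big)(N')^{k-j}\prod_\ell N_\ell^{-d'_\ell}.$$
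Sum first over the paths with a given rounding, using (12) and the count above. Then sum over roundings, using (13). The contribution of $J$ is at most $A(k/n)^\nu\gamma^{|J|}$, where
$$\gamma=e^8\sum_{\Delta\ge1}\big((2k)^{36}\tau\big)^\Delta\le2e^8(2k)^{36}\tau .$$
Because $(2k)^7\ge4^7>4e^8$, we have $2k\gamma\le\frac12(2k)^{44}\tau\le\frac12$. Summing over the starting points and lengths of the intervals gives at most
$$A\sum_{\nu\ge1}\Big(n\cdot\frac kn\cdot2\gamma\Big)^\nu\le A(2k)^{44}\tau.\qquad∎$$

## 4. Proof of Theorem 3

Here $m=N/n\to\infty$.

**Truncation.** Let $\varphi$ be the decreasing rearrangement of $|\xi|$ on $(0,1)$. Condition (W) gives $\varphi(p)\le Cp^{-1/4}$. If $t^4P(|\xi|>t)\to0$, then $\varphi(p)=o(p^{-1/4})$ as $p\to0$.

Enlarging the probability space if necessary, choose nested events $\Omega_p$ of probability $p$ on which $|\xi|$ takes its largest values. Let $\xi_p$ equal $\xi$ off $\Omega_p$ and $E[\xi\mid\Omega_p]$ on $\Omega_p$. These variables are centered and form a martingale as $p$ decreases. They satisfy
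$$\|\xi_p\|_\infty\le p^{-1}\int_0^p\varphi\le Cp^{-1/4},\qquad 0\le1-E\xi_p^2\le\int_0^p\varphi^2\le Cp^{1/2},$$
$$E\xi_p^6\le p\|\xi_p\|_\infty^6+\int_p^1\varphi^6\le Cp^{-1/2}.$$
Under the stronger tail condition, the last bound improves to $o(p^{-1/2})$.

Fix $\delta\in(0,1)$ and put
$$y=\xi_{1/(nN)},\qquad z=\xi_{\delta/(nN^2)},\qquad s=z-y,\qquad L=\frac{Ez^6}{N\sqrt n}.$$
Then
$$\|y\|_\infty^2\le\frac{CN}{\sqrt m},\qquad Es^2\le1-Ey^2\le\frac C{n\sqrt m},\qquad Eys=0,\qquad Es^6\le64LN\sqrt n.\tag{14}$$
Moreover $L\le C\delta^{-1/2}$, and $L\to0$ under the stronger tail condition. Make this construction independently for every entry. There are $nN^2$ entries, so $P(\Pi_n\ne\Pi(z))\le\delta$.

**The bounded part.** Let $W=\Pi(y)^T\Pi(y)$. Proposition 7 applies to $y$ with $\tau=Cm^{-1/2}$. For $k=\lceil\log^2m\rceil$ and large $m$, (9) gives
$$P\big(\|W\|>(1+\varepsilon)\Lambda_n\big)\le22m(1+\varepsilon)^{-k}\to0.$$

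Now fix $k$. Stirling's formula gives $\mathrm{FC}_{n,k}\ge ck^{-3/2}\Lambda_n^k/n$, and (14) gives $(Ey^2)^n\to1$. We also have $E\operatorname{tr}W=N(Ey^2)^n$. By (10) with $j=1,2$, the first two moments of $\operatorname{tr}W^k/(N\,\mathrm{FC}_{n,k})$ therefore tend to $1$, for each $k\ge1$. Consequently, with probability tending to one,
$$\|W\|^{k-1}\ge\frac{\operatorname{tr}W^k}{\operatorname{tr}W}\ge\tfrac12\mathrm{FC}_{n,k}\ge ck^{-3/2}\Lambda_n^{k-1}.$$
Since $k$ is arbitrary,
$$\|\Pi(y)\|^2/\Lambda_n\to1\quad\text{in probability.}\tag{15}$$

**The large entries.** For complex $t$, put $\zeta_t=y+ts$. By (14),
$$E|\zeta_t|^2\le1+\frac{C|t|^2}{n\sqrt m},\qquad E|\zeta_t|^6\le CN^2\Big(\frac1m+\frac{|t|^6L}{m\sqrt n}\Big).$$
Let $R=c\min\{m^{1/4},(m\sqrt n/L)^{1/6}\}$ with $c$ small. Note that $R\to\infty$. For large $m$ and $|t|\le R$, inequality (9) applies to $\zeta_t/\sqrt{1+1/n}$ with $j=1$, $k=3$ and $\tau=6^{-44}$. In the norm $\|G\|_{(6)}=(E\operatorname{tr}(G^*G)^3)^{1/6}$, it gives
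$$\|\Pi(\zeta_t)\|_{(6)}\le Cm^{1/6}\sqrt n .$$
The function $t\mapsto(\Pi(\zeta_t)-\Pi(y))/t$ is a polynomial with values in a complex Banach space. The maximum principle on $|t|\le R$, evaluated at $t=1$, yields
$$\|\Pi(z)-\Pi(y)\|_{(6)}\le\frac{Cm^{1/6}\sqrt n}R\le C\sqrt n\,\big(m^{-1/12}+L^{1/6}n^{-1/12}\big).$$
For fixed $\delta$, the right side is $O(\sqrt n)$. It is $o(\sqrt n)$ if $n\to\infty$ or $L\to0$. Combine this with (15) and Markov's inequality, and let $\delta\to0$. ∎

## 5. Proof of Theorem 4

**Step 1: logarithmic moments.** Let $S=\sum u_i\xi_i$, where the $\xi_i$ are independent copies of $\xi$ and $\sum u_i^2=1$. We claim that
$$E(\log^-|S|)^2\le C.\tag{16}$$

Write $\mathcal C(Z,r)=\sup_xP(x\le Z\le x+r)$. For independent $Z_i$ and $0<r_i\le r$, the Kolmogorov–Rogozin inequality [P] states that
$$\mathcal C\Big(\sum Z_i,r\Big)\le Cr\Big(\sum r_i^2\big(1-\mathcal C(Z_i,r_i)\big)\Big)^{-1/2}.$$
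Since $\xi$ has variance one, $\mathcal C(\xi,1)<1$. Taking $r_i=|u_i|$ and $\mu=\max|u_i|$, we get $P(|S|\le r)\le C\max(r,\mu)$.

Thus $P(|S|<e^{-t})\le Ce^{-t/2}$ for $t\le2\log(1/\mu)$. For larger $t$, this probability is at most $P(|S|/\mu<e^{-t/2})$. Conditioning on all variables except one with the largest coefficient, (L) gives $E(\log^-(|S|/\mu))^2\le C$. Integration against $2t\,dt$ proves (16).

Call $Q$ *admissible* if it is a convex combination of squares of such sums. Then $EQ=1$, and convexity of $(\log^-)^2$ gives $E\log^2Q\le C$.

For fixed nonzero $A,B$ and one factor $X$, the singular value decompositions of $A$ and $B$ give
$$\|AXB\|_F^2=Q\,\frac{\|A\|_F^2\|B\|_F^2}N,\qquad\|AXB\|^2\ge Q'\,\frac{\|A\|_F^2\|B\|^2}N,\tag{17}$$
with $Q,Q'$ admissible. In particular, all products are almost surely nonzero.

Put $F_n=\log(\|\Pi_n\|_F^2/N)$. By (17), $\|F_n\|_{L^2}\le Cn$. Applying (17) to both $AX\Pi_l$ and $AX$ shows that
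$$F_{k+l}=F_k'+F_l+\mathcal E,\qquad E\mathcal E^2\le C,\tag{18}$$
where $F_k'$ is a copy of $F_k$ independent of $F_l$. So the sequence $EF_n$ is additive up to a bounded error. Fekete's lemma gives
$$|EF_n-2n\lambda_N|\le C,\qquad|\lambda_N|\le C.\tag{19}$$

**Step 2: (U) implies (W).** Suppose (W) fails. Choose $t_i\to\infty$ such that $p_i=P(|\xi|>t_i)$ satisfies $t_i^4p_i\to\infty$. In dimension $N_i=\lceil p_i^{-1/2}\rceil$, with probability at least $1-e^{-1}$,
$$\|X_1\|\ge t_i/\sqrt{N_i}\to\infty .$$
For fixed $n\ge2$, (17) gives $\|\Pi_n\|^2\ge Q'e^{F'_{n-2}}\|X_1\|^2$. Here $\log Q'$ and $F'_{n-2}$ are bounded in $L^2$, uniformly in $N$. By (19), the supremum in (U) is at least $1-e^{-1}$ for every $n\ge2$. So (U) fails.

Statement 3 clearly implies (U). From now on we assume (W) and prove statement 3.

**Step 3: the Frobenius norm.** Put $\rho_\ell=\Pi_\ell\Pi_\ell^T/\|\Pi_\ell\|_F^2$ and $r_\ell=\sum_j(\rho_\ell)_{jj}^2\le1$, so that $r_0=1/N$. Condition on the first $\ell$ factors. Let $x_i$ be the rows of $\sqrt NX_{\ell+1}$, and put $q_i=x_i^T\rho_\ell x_i$. The $q_i$ are i.i.d. and admissible, and
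$$Q:=e^{F_{\ell+1}-F_\ell}=\frac1N\sum_iq_i,\qquad(\rho_{\ell+1})_{ii}=\frac{q_i}{NQ}.$$

Since $E|\xi|^3<\infty$, Rosenthal's and Jensen's inequalities give $Eq_i^{3/2}\le C$. Truncating $q_i$ at a large constant and using Hoeffding's inequality, we get
$$P\Big(\sum_{i\ge2}q_i\le N/2\Big)\le Ce^{-cN}.$$
Use $Q\ge q_1/N$, the independence of $q_1$ from the other $q_i$, and $r_{\ell+1}\le\sum_i(\rho_{\ell+1})_{ii}^{3/2}$. These give
$$E[\log^2Q;\,Q<\tfrac12]\le C/N,\qquad Er_{\ell+1}\le CN^{-1/2}.\tag{20}$$

Write $Q-1=Z_1+Z_2$, where $Z_2$ is the centered version of
$$\frac1N\sum_{i,j}(\rho_\ell)_{jj}\,x_{ij}^2\mathbf 1_{x_{ij}^2>N}.$$
By (W), $E\xi^2\mathbf 1_{\xi^2>N}\le C/N$ and $E\xi^4\mathbf 1_{\xi^2\le N}\le C(1+\log N)$. The off-diagonal part of $Z_1$ has variance at most $2\operatorname{tr}\rho_\ell^2/N\le2/N$. Hence
$$E|Z_2|\le C/N,\qquad EZ_1^2\le C(1+r_\ell\log N)/N.$$
For $Q\ge\frac12$, both $\log^2Q$ and $|\log Q-(Q-1)|$ are at most
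$$C\min\{(Q-1)^2,|Q-1|\}\le C(Z_1^2+|Z_2|).$$
Together with (20), this gives the conditional bound
$$|E\log Q|+E\log^2Q\le C(1+r_\ell\log N)/N .$$
By (20) again, the right side has unconditional $L^2$ norm at most $C/N$. The Doob decomposition of $F_n$ therefore gives
$$\|F_n\|_{L^2}\le C\big(\sqrt{n/N}+n/N\big).\tag{21}$$

Let $\omega_i$ be the largest standard deviation of $F_n$ over $n\le2^iN$. Then $\omega_0\le C$ by (21), and $\omega_{i+1}\le\sqrt2\,\omega_i+C$ by (18). So $\omega_i\le C2^{i/2}$. Combining this with (19), we obtain
$$\|F_n-2n\lambda_N\|_{L^2}\le C\big(1+\sqrt{n/N}\big)\quad\text{for all }n,N.\tag{22}$$

**Step 4: the stable rank.** Put $H_{n,N}=\log\big(\operatorname{sr}(\Pi_n)\min(n,N)/N\big)$. Then
$$2\log\|\Pi_n\|=F_n+\log\min(n,N)-H_{n,N}.$$
By (22), it suffices to show that the family $(H_{n,N})$ is tight.

Every sequence with $n/N\to0$ has a subsequence along which $n\to\infty$ or $n$ is constant. Along it, $H_{n,N}=F_n-\log(\|\Pi_n\|^2/n)$ is tight by (21) and Theorem 3. For constant $n$, the required lower bound on the norm is $\|\Pi_n\|^2\ge e^{F_n}$. Arguing by contradiction, for each $\delta>0$ there is therefore an $\varepsilon\in(0,1)$ such that
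$$P(|H_{n,N}|>1/\varepsilon)\le\delta\quad\text{whenever }n\le\varepsilon N.\tag{23}$$

For $n>\varepsilon N$ we have $\log\varepsilon\le H_{n,N}\le\log\operatorname{sr}(\Pi_n)$. If $N<1/\varepsilon$, then $\operatorname{sr}(\Pi_n)\le1/\varepsilon$. Otherwise put $n_0=\lfloor\varepsilon N\rfloor\ge\varepsilon N/2$, and apply (17) with $B=\Pi_{n_0}$:
$$\operatorname{sr}(\Pi_n)\le\frac Q{Q'}\operatorname{sr}(\Pi_{n_0})\le\frac{2Q}{\varepsilon Q'}\,e^{H_{n_0,N}} .$$
The logarithms of $Q$ and $Q'$ are bounded in $L^2$. By (23), with probability at least $1-2\delta$ the right side is bounded by a constant independent of $n$ and $N$. This proves tightness. ∎

## References

* [A] A. Ahn, *Extremal singular values of random matrix products and Brownian motion on GL(N,ℂ)*, Probab. Theory Related Fields (2023).
* [AGT] N. Alexeev, F. Götze, A. Tikhomirov, *On the asymptotic distribution of singular values of products of large rectangular random matrices*, preprint (2010).
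* [CN] J. E. Cohen, C. M. Newman, *The stability of large random matrices and their products*, Ann. Probab. 12 (1984).
* [FK] H. Furstenberg, H. Kesten, *Products of random matrices*, Ann. Math. Statist. 31 (1960).
* [GK] B. V. Gnedenko, A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.
* [HH] K. H. Huang, B. Hanin, *Top singular value in sum-products of random matrices*, arXiv:2607.04047.
* [HJ] B. Hanin, T. Jiang, *Global universality of singular values in products of many large random matrices*, arXiv:2503.07872.
* [HP] B. Hanin, G. Paouris, *Non-asymptotic results for singular values of Gaussian matrix products*, Geom. Funct. Anal. 31 (2021).
* [K1] V. Kargin, *Products of random matrices: dimension and growth in norm*, Ann. Appl. Probab. 20 (2010), 890–906.
* [K2] V. Kargin, *The norm of products of free random variables*, Probab. Theory Related Fields 139 (2007).
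* [LWW] D.-Z. Liu, D. Wang, Y. Wang, *Lyapunov exponent, universality and phase transition for products of random matrices*, Comm. Math. Phys. 399 (2023).
* [N] H. H. Nguyen, *Asymptotic Lyapunov exponents for large random matrices*, arXiv:1607.03172.
* [P] V. V. Petrov, *Limit Theorems of Probability Theory*, Oxford University Press, 1995.
* [S] J. W. Silverstein, *On the weak limit of the largest eigenvalue of a large dimensional sample covariance matrix*, J. Multivariate Anal. 30 (1989).
* [SN] T. Nait Saada, A. Naderi, *A simple proof of almost sure convergence for the largest singular value of a product of Gaussian matrices*, preprint (2024).
* [YBK] Y. Q. Yin, Z. D. Bai, P. R. Krishnaiah, *On the limit of the largest eigenvalue of the large dimensional sample covariance matrix*, Probab. Theory Related Fields 78 (1988).
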